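\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newcommand{\opt}{\mathrm{opt}}

\title{Approximating an Optimal Road Colouring\\ within $n^{1-\epsilon}$ is NP-Hard}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Adler, Goodwyn and Weiss conjectured, and Trahtman proved, that every strongly connected aperiodic digraph of constant out-degree can be coloured so that the resulting automaton has a reset word. A colouring is optimal if its shortest reset word is as short as possible. Berlinkov showed that the optimum cannot be approximated within a factor smaller than two unless $\mathrm{P}=\mathrm{NP}$. In this paper, we raise that factor to $n^{1-\epsilon}$ for every $\epsilon>0$, where $n$ is the number of vertices. More precisely, it is NP-hard to distinguish digraphs whose optimum is at most $2n\log n$ from digraphs whose optimum is at least $n^{2-\epsilon}$. This holds for every fixed out-degree $d\geq 2$, even without loops and parallel edges. Our proof rests on the observation that, whatever the colouring, a long path can be left frequently through only one of its exits. As a consequence, a colouring with a short reset word contains a solution to an instance of the disjoint paths problem.
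\end{abstract}

\section{Introduction}

A \emph{reset word} of a deterministic automaton takes all states to one and the same state. Such words allow us to regain control of a system whose state is unknown, and they arise in testing, coding, robotics and symbolic dynamics (see, for example, \cite{V08}). In this paper, we consider the situation in which only the underlying digraph is given and we may choose the letters on its edges. Such a choice is called a \emph{road colouring}. Adler, Goodwyn and Weiss \cite{AGW77} conjectured that every strongly connected aperiodic digraph of constant out-degree has a colouring with a reset word. Trahtman \cite{T09} proved the conjecture, and B\'eal and Perrin \cite{BP14} showed how to find such a colouring in quadratic time.

Different colourings of the same digraph can have shortest reset words of very different lengths. This leads to the problem of finding an \emph{optimal colouring}, which goes back to Volkov \cite{V08}. Roman \cite{R11} proved that the corresponding decision problem is NP-complete. Vorel and Roman \cite{VR15} showed that it is already NP-complete for two letters and words of length four. Berlinkov \cite{B11} ruled out approximation within a factor smaller than two, unless $\mathrm{P}=\mathrm{NP}$. We know of no stronger bound. In particular, to our knowledge it has been open whether some constant factor can be achieved.

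Much more is known if the colouring is part of the input. Eppstein \cite{E90} proved that finding a shortest reset word of a given automaton is NP-hard. Berlinkov \cite{B14} excluded every constant approximation factor, and Gawrychowski and Straszak \cite{GS15} excluded the factor $n^{1-\epsilon}$ for automata with $n$ states.

These results do not carry over to optimal colourings. Their reductions store an instance of a hard problem in the letters on the edges, and these letters are exactly what we are now free to change. For example, if a strongly connected digraph has a loop, then we can give the same letter to the loop and to a tree of shortest paths leading to it. This yields a reset word of length less than $n$, no matter what the rest of the digraph encodes. A lower bound for all colourings has to come from the shape of the digraph alone.

Our main result is that, for every fixed out-degree $d\geq 2$ and every $\epsilon>0$, approximating an optimal colouring within $n^{1-\epsilon}$ is NP-hard. We start from the problem of finding two disjoint paths in a digraph \cite{FHW80} and chain $k$ copies of an instance, each with one special node. Next, we replace every node by a long path with backward edges. The special nodes can shift the position of a token, and the shifts of all $k$ of them together generate a large cyclic group. If the disjoint paths exist, then we can send long trains of tokens through all special nodes and halve the number of tokens in each round. Conversely, an argument about periods of words shows that every colouring selects one successor of each node, and that the other successor can only be used rarely. If the disjoint paths do not exist, then the selected successors lead to at most one special node, and many rare steps are needed. Finally, we remove parallel edges and choose~$k$. The reduction is elementary and does not use probabilistically checkable proofs.

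Under the exponential time hypothesis, the same construction excludes the factor $n/(\log n)^c$ for some constant $c$. It also gives digraphs with a linear exponent all of whose colourings need reset words of almost quadratic length. These can be found in Appendix~\ref{section:exponent}.

\section{Digraphs and colourings}

We first fix our terminology. Digraphs are finite and may have loops and parallel edges. A digraph with neither is \emph{simple}. A walk may repeat vertices, whereas a path may not. Logarithms are to base two.

\begin{defi}
A digraph is \emph{admissible of degree $d$} if
\begin{itemize}
\item every vertex has exactly $d$ outgoing edges,
\item it is strongly connected, and
\item the greatest common divisor of the lengths of its cycles is one.
\end{itemize}
\end{defi}

Throughout, we fix $d\geq 2$ and an alphabet $\Sigma$ of $d$ letters, two of which are called $a$ and $b$. All admissible digraphs have degree $d$.

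\begin{defi}
A \emph{colouring} of an admissible digraph labels the edges with letters in such a way that every letter occurs exactly once on the outgoing edges of each vertex. For a vertex $x$ and a word $w\in\Sigma^*$, we write $x\cdot w$ for the end of the walk that starts in $x$ and is labelled $w$. The word $w$ is a \emph{reset word} if $x\cdot w$ does not depend on $x$. The \emph{reset threshold} of the colouring is the length of a shortest reset word, or $\infty$ if there is none.
\end{defi}

As is customary, we picture a word as moving tokens that are placed on the vertices. All tokens read the same letter at the same time, and a reset word brings them together.

\begin{defi}
For an admissible digraph $G$, the smallest reset threshold of a colouring of $G$ is denoted by $\opt(G)$.
\end{defi}

By Trahtman's theorem \cite{T09}, $\opt(G)$ is finite.

\begin{exa}[see \cite{AGV13}]
Consider the digraph with edges $1\to2$, $2\to3$ and $3\to4$, two edges $4\to1$, and loops at $1$, $2$ and $3$. If all loops get the letter $a$, then we obtain \v{C}ern\'y's automaton \cite{C64}, whose reset threshold is $9$. If the loop at $1$ gets $a$ and the other loops get $b$, then $aaa$ is a reset word. The second colouring is optimal.
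\end{exa}

We can ask an approximation algorithm either for a number or for a colouring.

\begin{defi}
Let $\rho$ be a function from the natural numbers to the reals. Consider a polynomial time algorithm whose input is an admissible digraph $G$ with $n$ vertices. It is a \emph{$\rho$-approximation} if
\begin{itemize}
\item it always returns a number between $\opt(G)$ and $\rho(n)\opt(G)$, or
\item it always returns a colouring with reset threshold at most $\rho(n)\opt(G)$.
\end{itemize}
We only require this for sufficiently large $n$.
\end{defi}

Note that an algorithm of the second kind does not have to exhibit a reset word. Since reset thresholds are themselves hard to approximate, hardness for the first kind does not by itself give hardness for the second. We will deal with both.

\section{Disjoint paths}
\label{section:paths}

Our reduction starts from the following problem. To keep its digraphs apart from the digraphs that we colour, we speak of nodes and arcs in this section.

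\begin{defi}
An \emph{instance} consists of a digraph $D$ and four distinct nodes $s_1$, $t_1$, $s_2$ and $t_2$. It is \emph{positive} if $D$ has a path from $s_1$ to $t_1$ and a path from $s_2$ to $t_2$ with no node in common, and \emph{negative} otherwise. It is \emph{normal} if $D$ is simple and
\begin{itemize}
\item $t_1$ and $t_2$ have no successors, and every other node has one or two, and
\item every node lies on a walk from $s_1$ to $t_1$ or on a walk from $s_2$ to $t_2$.
\end{itemize}
\end{defi}

In a normal instance, $t_1$ cannot lie on a walk to $t_2$, and vice versa. Hence, walks of both kinds exist. The next instance will serve as our running example.

\begin{exa}
\label{example:running}
Let $D$ have the nodes $s_1$, $s_2$, $y$, $t_1$ and $t_2$, and the arcs $s_1\to y$, $s_2\to y$, $y\to t_1$ and $y\to t_2$. This instance is normal. It is negative, since both paths need $y$.
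\end{exa}

\begin{thm}[Fortune, Hopcroft and Wyllie \cite{FHW80}]
Deciding whether an instance is positive is NP-complete.
\end{thm}

\begin{prop}
\label{prop:normal}
Deciding whether a normal instance is positive is NP-complete.
\end{prop}
\begin{proof}
Given an instance, we first delete loops, repeated arcs, and the arcs that leave $t_1$ or $t_2$. If a node has more than two successors, we replace its outgoing arcs by a binary tree whose root is the node, whose leaves are its successors, and whose other nodes are new. If $t_1$ is now unreachable from $s_1$, or $t_2$ from $s_2$, we return the instance of Example~\ref{example:running}. Otherwise we delete all nodes that lie neither on a walk from $s_1$ to $t_1$ nor on a walk from $s_2$ to $t_2$. The result is normal, and none of the steps changes the answer.
\end{proof}

From here on, we fix a normal instance with $m$ nodes and an integer $k\geq2$. We chain $k$ copies of the instance. Combining copies of the disjoint paths problem is a known way to create a gap (see \cite{BHK04,GKRSY03}).

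\begin{defi}
The digraph $H$ consists of disjoint copies $D^1,\ldots,D^k$ of $D$, new nodes $h,z_1,\ldots,z_k$, and the additional arcs
\[
h\to s_1^1,\qquad
t_1^i\to z_i\to s_2^i\quad(1\leq i\leq k),\qquad
t_2^i\to s_1^{i+1}\quad(1\leq i<k),\qquad
t_2^k\to h,
\]
where superscripts refer to the copies. The nodes $z_1,\ldots,z_k$ are \emph{special}. All other nodes, including $h$, are \emph{ordinary}. The number of nodes of $H$ is $K=k(m+1)+1$.
\end{defi}

Since the instance is normal, $H$ is strongly connected. Every node of $H$ has one or two successors. The node $h$ and the special nodes have exactly one.

\begin{prop}
\label{prop:chain}
\mbox{}
\begin{enumerate}
\item If the instance is positive, then $H$ has a cycle through $h$ and all special nodes.
\item If a path of $H$ starts in $h$ and contains two special nodes, then the instance is positive.
\end{enumerate}
\end{prop}
\begin{proof}
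For the first part, we take the two disjoint paths in every copy and join them by the additional arcs.

For the second part, assume that the path visits $z_i$ and later another special node. Let $X$ consist of $z_i$ and the nodes of $D^i$. The only arc that enters $X$ ends in $s_1^i$, and the only arc that leaves $X$ starts in $t_2^i$. The path starts outside $X$ and leaves $X$ after visiting $z_i$. Hence, it contains a subpath
\[
s_1^i,\ldots,t_1^i,z_i,s_2^i,\ldots,t_2^i
\]
within $X$. Removing $z_i$ leaves two disjoint paths in $D^i$.
\end{proof}

\begin{exa}
Consider the instance of Example~\ref{example:running} and let $k=2$. The path $h,s_1^1,y^1,t_1^1,z_1,s_2^1$ cannot be extended, since it has already used $y^1$. The path $h,s_1^1,y^1,t_2^1,s_1^2,y^2,t_1^2,z_2$ reaches $z_2$, but it skips $z_1$.
\end{exa}

\section{A digraph of blocks}
\label{section:blocks}

Next, we turn $H$ into an admissible digraph. Let $q_1<\cdots<q_k$ be the first $k$ primes and let $g=q_1\cdots q_k$. Note that $g$ is even and $g\geq6$. For a node $v$ of $H$, let
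\[
r_v=\begin{cases} g/q_i & \text{if } v=z_i,\\ g & \text{if $v$ is ordinary.}\end{cases}
\]
Each $r_v$ divides $g$ and is at least two.

\begin{defi}
The digraph $G$ has the vertices $(v,j)$, where $v$ is a node of $H$ and $0\leq j<2g$. We say that $(v,j)$ lies in the \emph{block} of $v$ and has \emph{level} $j$. The outgoing edges of $(v,j)$ are the following.
\begin{itemize}
\item If $0\leq j<g$, there are $d$ parallel edges to $(v,j+1)$.
\item If $g\leq j\leq 2g-2$, there is one \emph{forward edge} to $(v,j+1)$, and there are $d-1$ \emph{backward edges} to $(v,j+1-r_v)$.
\item If $j=2g-1$, there are $d$ \emph{exit edges}. Each leads to a vertex $(v',0)$, where $v'$ is a successor of $v$ in $H$, and every successor receives at least one.
\end{itemize}
The number of vertices of $G$ is $n=2gK$.
\end{defi}

\begin{exa}
Consider the instance of Example~\ref{example:running} and let $k=2$. Then $g=6$, $K=13$ and $n=156$. The table shows the levels to which the forward and backward edges lead.
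\begin{center}
\begin{tabular}{l|rrrrr}
from level & 6 & 7 & 8 & 9 & 10\\
\hline
forward, in any block & 7 & 8 & 9 & 10 & 11\\
backward, in an ordinary block & 1 & 2 & 3 & 4 & 5\\
backward, in the block of $z_1$ & 4 & 5 & 6 & 7 & 8\\
backward, in the block of $z_2$ & 5 & 6 & 7 & 8 & 9
\end{tabular}
\end{center}
\end{exa}

We collect the properties of $G$ that we will need.

\begin{prop}
\label{prop:blocks}
\mbox{}
\begin{enumerate}
\item $G$ is admissible and has no loops.
\item Modulo $g$, a backward edge in the block of $z_i$ changes the level by $1-g/q_i$, and every edge that is not a backward edge of a special block changes it by $1$.
\item If $v$ is ordinary and $g<j<2g$, then the only edge into $(v,j)$ is the forward edge from $(v,j-1)$.
\end{enumerate}
\end{prop}
\begin{proof}
Each block contains a path through all its levels in increasing order. Since $H$ is strongly connected, so is $G$. A backward edge from $(v,g)$ closes a cycle of length $r_v$, and $g/q_1,\ldots,g/q_k$ have greatest common divisor one. There are no loops because $r_v\geq2$. The second part is immediate from the definition. For the third part, note that the backward edges of an ordinary block end at the levels $1,\ldots,g-1$ and that exit edges end at level $0$.
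\end{proof}

Together, the special blocks can produce every shift modulo $g$.

\begin{prop}
\label{prop:crt}
For every integer $\ell$ there exist integers $c_i$ with $0\leq c_i<q_i$ such that
\[
\sum_{i=1}^k c_i\,\frac{g}{q_i}\equiv\ell\pmod g .
\]
This sum is less than $kg$.
\end{prop}
\begin{proof}
Since $g/q_i$ is invertible modulo $q_i$, we can choose $c_i$ with $c_i\,g/q_i\equiv\ell\pmod{q_i}$. All other terms are divisible by $q_i$. Hence, the congruence holds modulo each $q_i$, and therefore modulo $g$. Each term is less than $g$.
\end{proof}

\section{Short reset words}
\label{section:short}

In this section, we assume that the instance is positive and we construct a colouring of $G$ with a short reset word.

According to Proposition~\ref{prop:chain}, $H$ has a cycle $h,v_1,\ldots,v_\kappa,h$ through all special nodes. Here $\kappa\leq K-1$. For a node $v$ on this cycle, let $\tau(v)$ be the next node of the cycle. For any other node $v$, let $\tau(v)$ be the next node of a shortest path from $v$ to the cycle. From every node, repeated application of $\tau$ leads to $h$.

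We colour $G$ as follows.
\begin{itemize}
\item In the block of $h$, each forward edge gets $b$, and one backward edge of the same vertex gets $a$.
\item In all other blocks, each forward edge gets $a$, and one backward edge of the same vertex gets $b$.
\item In the block of every node $v$, one exit edge to $(\tau(v),0)$ gets $a$.
\end{itemize}
The remaining letters are distributed arbitrarily. Let
\[
R=\{\,(h,j)\mid 1\leq j\leq g\,\}.
\]
The letter $a$ permutes $R$ cyclically, and a vertex of $R$ is determined by its level modulo $g$. We first gather all tokens in $R$.

\begin{prop}
\label{prop:gather}
For every vertex $x$, we have $x\cdot a^n\in R$.
\end{prop}
\begin{proof}
If $x=(h,j)$ with $j\leq2g-2$, then $x\cdot a\in R$. From any other vertex, reading only $a$ moves a token forward through the blocks prescribed by $\tau$. It reaches $(h,0)$ within $2g(K-1)+1$ steps and is in $R$ one step later. Once in $R$, it stays there.
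\end{proof}

The next proposition is the heart of this section. It sends a train of $\ell$ tokens around the cycle of $H$, while the other tokens wait in the block of $h$.

\begin{prop}
\label{prop:shift}
Let $1\leq\ell\leq g/2$. There exists a word $u$ of length at most $\frac32n-\ell$ such that
\[
(h,j)\cdot u=\begin{cases}(h,j-\ell)&\text{if } g-\ell<j\leq g,\\ (h,j)&\text{if } 1\leq j\leq g-\ell.\end{cases}
\]
\end{prop}
\begin{proof}
Choose $c_1,\ldots,c_k$ for $\ell$ as in Proposition~\ref{prop:crt}. For a node $v$, let
\[
u_v=\begin{cases} a^g\,(b\,a^{r_v-1})^{c_i}\,a^g&\text{if } v=z_i,\\ a^{2g}&\text{if $v$ is ordinary.}\end{cases}
\]
We define
\[
u=b^{g+\ell-2}\,a\;u_{v_1}\cdots u_{v_\kappa}\;a^e,
\]
where $e\in\{1,\ldots,g\}$ is such that $g$ divides the length of $u$. Since $2\ell\leq g$ and $k+1\leq K$,
\[
|u|\leq(2g-\ell)+2g(K-1)+kg+g=n+(k+1)g-\ell\leq\tfrac32n-\ell .
\]
Consider a token that starts in $(h,j)\in R$. We distinguish two cases.
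\begin{itemize}
\item Let $1\leq j\leq g-\ell$. After $b^{g+\ell-2}$, the token is in the block of $h$ at level $j+g+\ell-2$, which lies between $g$ and $2g-2$. The following $a$ takes it along a backward edge into $R$. Since $r_v\geq2$ for all $v$, the rest of $u$ is a product of the words $a$ and $ba$. Both map $R$ to $R$. Indeed, the only vertex that $b$ takes out of $R$ is $(h,g)$, and $(h,g)\cdot ba=(h,g+1)\cdot a=(h,2)$.

Hence, the token never leaves the block of $h$ and ends in $R$. By Proposition~\ref{prop:blocks}(2), its final level is congruent to $j+|u|\equiv j$ modulo $g$. So it ends in $(h,j)$.

\item Let $g-\ell<j\leq g$ and put $j'=j+\ell-1-g$, so that $0\leq j'<\ell$. All exit edges of the block of $h$ lead to $(v_1,0)$, and the letters play no role at levels below $g$. Therefore, $b^{g+\ell-2}a$ takes the token to $(v_1,j')$.

For $v\neq h$, we claim that $(v,j')\cdot u_v=(\tau(v),j')$. The first $a^g$ takes the token to $(v,g+j')$, where $g\leq g+j'\leq2g-2$. If $v$ is special, then each factor $b\,a^{r_v-1}$ takes it along one backward edge and then forward to the same vertex. The last $a^g$ takes it to $(\tau(v),j')$. This proves the claim.

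Hence, the token is in $(h,j')$ after $u_{v_\kappa}$, and $a^e$ takes it into $R$. On its way it has used exactly $c_i$ backward edges in the block of $z_i$, for each $i$. By Proposition~\ref{prop:blocks}(2), its final level is congruent to
\[
j+|u|-\sum_{i=1}^k c_i\,\frac g{q_i}\equiv j-\ell\pmod g .
\]
Since $1\leq j-\ell\leq g$, it ends in $(h,j-\ell)$.\qedhere
\end{itemize}
\end{proof}

Repeated halving now gives a reset word.

\begin{prop}
\label{prop:upper}
If the instance is positive, then $\opt(G)\leq2n\log n$.
\end{prop}
\begin{proof}
For $1\leq W\leq g$, let $R_W=\{\,(h,j)\mid g-W<j\leq g\,\}$. Let $W\geq2$, let $\ell=\lfloor W/2\rfloor$, and let $u$ be the word of Proposition~\ref{prop:shift}. Since $2\ell\leq W$, the word $u$ maps $R_W$ into
\[
\{\,(h,j)\mid g-W<j\leq g-\ell\,\}.
\]
Hence, $u\,a^\ell$ maps $R_W$ into $R_{\lceil W/2\rceil}$. The length of this word is at most $\frac32n$.

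By Proposition~\ref{prop:gather}, $a^n$ maps all vertices into $R=R_g$. After $\lceil\log g\rceil$ halving steps they are all in $R_1$, which is a singleton. Since $\lceil\log g\rceil\leq\log n-1$, the resulting reset word has length at most $n+\frac32n(\log n-1)\leq2n\log n$.
\end{proof}

\section{Periods and long reset words}
\label{section:long}

We now consider an arbitrary colouring of $G$, and we no longer assume that the instance is positive. A token can only get through an ordinary block by reading one particular long word. If two tokens get through shortly after each other, then that word overlaps itself. As we will see, the overlap determines the exit that the first token takes.

\begin{defi}
A word $y_1\cdots y_L$ has \emph{period} $p\geq1$ if $y_i=y_{i+p}$ for all $1\leq i\leq L-p$. A letter $c$ \emph{continues} a word $x$ if $xc$ has a period $p\leq|x|/2$.
\end{defi}

\begin{exa}
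The letter $a$ continues $abab$, and the letter $b$ does not. No letter continues $aaab$.
\end{exa}

The first part of the next proposition is a weak form of the theorem of Fine and Wilf \cite{FW65}. We include its short proof.

\begin{prop}
\label{prop:period}
Let $x$ and $w$ be words.
\begin{enumerate}
\item At most one letter continues $x$.
\item If occurrences of $x$ in $w$ end at the positions $t$ and $t+p$, where $1\leq p\leq|x|/2$, then the letter $w_{t+1}$ continues $x$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $L=|x|$. Assume that $xc$ has period $p\leq L/2$ and that $xc'$ has period $p'\leq L/2$. Then $x$ has both periods and $L+1-p-p'\geq1$. Hence,
\[
c=x_{L+1-p}=x_{L+1-p-p'}=x_{L+1-p'}=c'.
\]
For the second part, let $y=x\,w_{t+1}$ and $1\leq i\leq L+1-p$. The first occurrence gives $y_{i+p}=w_{t-L+i+p}$. The second gives $w_{t+p-L+i}=x_i=y_i$. So $y$ has period $p$.
\end{proof}

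We use this to extract a path of $H$ from the colouring.

\begin{defi}
\label{defi:selected}
For an ordinary node $v$, let $x_v$ be the word of length $g-2$ that labels the forward edges from $(v,g+1)$ to $(v,2g-1)$. The \emph{selected successor} $\sigma(v)$ of a node $v$ is defined as follows.
\begin{itemize}
\item If $v$ is ordinary and a letter $c$ continues $x_v$, then $\sigma(v)$ is the node such that the exit edge of $(v,2g-1)$ labelled $c$ leads to $(\sigma(v),0)$.
\item Otherwise, $\sigma(v)$ is the first successor of $v$ in some fixed order.
\end{itemize}
The \emph{selected path} of the colouring is the sequence $h,\sigma(h),\sigma^2(h),\ldots$, cut off just before its first repetition.
\end{defi}

By Proposition~\ref{prop:period}(1), $\sigma$ is well defined. The selected path is a path of $H$, its set of nodes is closed under $\sigma$, and it can be computed from the colouring in polynomial time. Let
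\[
B=\frac{g^2}{4q_kK}=\frac{n^2}{16\,q_kK^3}.
\]

\begin{prop}
\label{prop:lower}
If the selected path of a colouring of $G$ contains at most one special node, then the reset threshold of the colouring is at least $B$.
\end{prop}
\begin{proof}
Choose $i$ such that no special node other than $z_i$ lies on the selected path, and let $M=g/q_i$. Then $M$ divides $g$, and $M\geq g/q_k\geq2$. Let $w=w_1\cdots w_T$ be a reset word. For $0\leq j<M$, we place token $j$ on $(h,j)$. The position of a token \emph{at time $t$} is its position after $w_1\cdots w_t$. A token \emph{deviates} at $(t,v)$ if it is in $(v,2g-1)$ at time $t$ and the letter $w_{t+1}$ takes it to a vertex other than $(\sigma(v),0)$. We call a pair $(t,v)$ at which some token deviates a \emph{deviation}, and we count the deviations in two ways.

\begin{itemize}
\item First, we show that there are at least $M-1$ deviations. Assume that token $j$ does not deviate at any time before $t$. Then up to time $t$ it stays in the blocks of the selected path. By Proposition~\ref{prop:blocks}(2), every edge that starts in one of these blocks changes the level by one modulo $M$. Hence, the level of the token at time $t$ is congruent to $j+t$ modulo $M$. Therefore, two different tokens, neither of which deviates before time $t$, are in different vertices at time $t$.

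This has two consequences. Since all tokens are in the same vertex at time $T$, at most one of them never deviates. Furthermore, two different tokens cannot deviate for the first time at the same pair $(t,v)$, as both would be in $(v,2g-1)$ at time $t$. So the first deviations of the tokens provide at least $M-1$ different pairs.

\item Next, we show that each node $v$ occurs in at most $2T/g$ deviations. Let $(t,v)$ be a deviation. Then $v$ has two successors and, hence, is ordinary. All tokens start below level $g$. By Proposition~\ref{prop:blocks}(3), a token that is in $(v,2g-1)$ has therefore just walked along all forward edges of this block. As a consequence, $t\geq g$ and an occurrence of $x_v$ in $w$ ends at position $t$. By the definition of $\sigma(v)$, the letter $w_{t+1}$ does not continue $x_v$.

Now let $(t',v)$ be a deviation with $t'>t$. Then an occurrence of $x_v$ also ends at position $t'$. From Proposition~\ref{prop:period}(2) we obtain $t'-t>(g-2)/2$. Since $g$ is even, $t'-t\geq g/2$. So the times of the deviations at $v$ lie between $g$ and $T$ and are at least $g/2$ apart. There are at most $2T/g$ such times.
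\end{itemize}
Combining the two counts gives $M-1\leq 2KT/g$. Since $M-1\geq M/2\geq g/(2q_k)$, we conclude that $T\geq g^2/(4q_kK)=B$.
\end{proof}

Together with Proposition~\ref{prop:chain}(2), this shows that $\opt(G)\geq B$ if the instance is negative.

\section{The reduction}
\label{section:reduction}

Before choosing $k$, we remove the parallel edges by passing to the line digraph.

\begin{defi}
The vertices of the digraph $G'$ are the edges of $G$. There is one edge from $e$ to $e'$ in $G'$ if $e'$ starts where $e$ ends, and there are no other edges. The number of vertices of $G'$ is $N=dn$.
\end{defi}

\begin{prop}
\label{prop:line}
\mbox{}
\begin{enumerate}
\item $G'$ is simple and admissible.
\item If the instance is positive, then $\opt(G')\leq2N\log N$.
\item From a colouring of $G'$ we can compute in polynomial time a path of $H$ that starts in $h$. If the reset threshold of the colouring is less than $B$, then this path contains two special nodes.
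\item If the instance is negative, then $\opt(G')\geq B$.
\end{enumerate}
\end{prop}
\begin{proof}
\mbox{}
\begin{enumerate}
\item $G'$ has no parallel edges, and it has no loops because $G$ has none. It inherits the out-degree, strong connectivity and the lengths of closed walks from $G$.

\item Given a colouring of $G$ with reset word $w$, we label the edge from $e$ to $e'$ with the letter of $e'$. Then $wa$ takes every vertex of $G'$ to the edge labelled $a$ that leaves the vertex to which $w$ resets $G$. By Proposition~\ref{prop:upper}, $\opt(G')\leq2n\log n+1\leq2N\log N$.

\item Fix a colouring of $G'$. We regard a token on a vertex $e$ of $G'$ as a token on the vertex of $G$ in which $e$ ends. Every word then moves the token along a walk of $G$, although the edge that a letter picks may depend on the edge by which the token arrived.

There is no such dependence at a vertex $(v,j)$ with $v$ ordinary and $j>g$, since it has only one incoming edge by Proposition~\ref{prop:blocks}(3). So the edges that leave these vertices have well-defined letters. These are the only letters on which Definition~\ref{defi:selected} and the proof of Proposition~\ref{prop:lower} depend. Everywhere else, that proof only uses that the tokens follow walks of $G$ and end in the same vertex. Hence, the selected path is defined as before, and the proof applies unchanged if token $j$ starts on any edge into $(h,j)$.

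\item This follows from the previous part and Proposition~\ref{prop:chain}(2).\qedhere
\end{enumerate}
\end{proof}

Both kinds of approximation can exploit this gap.

\begin{prop}
\label{prop:decide}
Assume that
\begin{equation}
\label{equation:gap}
\rho(N)<\frac{N}{32\,d^2q_kK^3\log N}.
\end{equation}
Then we can decide whether the instance is positive, in time polynomial in $N$, from the output of a $\rho$-approximation on $G'$.
\end{prop}
\begin{proof}
Since $B=N^2/(16\,d^2q_kK^3)$, the assumption says that $\rho(N)\cdot2N\log N<B$. We distinguish two cases.
\begin{itemize}
\item Assume that the output is a number. By Proposition~\ref{prop:line}(2) and (4), it is less than $B$ if and only if the instance is positive.
\item Assume that the output is a colouring. We compute the path of Proposition~\ref{prop:line}(3). If the instance is positive, then the reset threshold of the colouring is less than $B$, and so the path contains two special nodes. If the instance is negative, then it does not, by Proposition~\ref{prop:chain}(2).\qedhere
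\end{itemize}
\end{proof}

It remains to choose $k$. The number $g$ grows at least exponentially in $k$, whereas $q_k$ and $K$ grow polynomially. We use Chebyshev's bound $q_k=O(k\log k)$.

\begin{thm}
\label{thm:main}
Let $d\geq2$ and $0<\epsilon<1$. For simple admissible digraphs of degree $d$ with $N$ vertices, it is NP-hard to distinguish
\[
\opt\leq2N\log N\qquad\text{from}\qquad\opt\geq N^{2-\epsilon}.
\]
Furthermore, there is no $N^{1-\epsilon}$-approximation for these digraphs unless $\mathrm{P}=\mathrm{NP}$.
\end{thm}
\begin{proof}
We reduce from the problem of Proposition~\ref{prop:normal}. Since finitely many instances can be ignored, we may assume that $m$ is large. Let $C=\lceil8/\epsilon\rceil$ and let $k$ be the least integer for which $g\geq m^C$. Then $2^{k-1}\leq g/q_k<m^C$. Hence,
\[
k=O(\log m),\qquad q_k=O(\log^2m),\qquad K=O(m\log m),\qquad g\leq q_k\,m^C .
\]
So $G'$ can be constructed in time polynomial in $m$. Moreover, $16\,d^2q_kK^3=O(m^3\log^5m)$. For large $m$, we therefore have
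\[
16\,d^2q_kK^3\leq m^4\leq g^{\epsilon/2}\leq N^{\epsilon/2}.
\]
It follows that $B\geq N^{2-\epsilon/2}$, and the first claim is a consequence of Proposition~\ref{prop:line}. The right-hand side of (\ref{equation:gap}) is at least $N^{1-\epsilon/2}/(2\log N)$, which exceeds $N^{1-\epsilon}$ for large $m$. Proposition~\ref{prop:decide} gives the second claim.
\end{proof}

A larger $k$ gives a larger gap, at the price of a slower reduction. The exponential time hypothesis \cite{IP01} implies that satisfiability of 3-CNF formulae with $\nu$ variables cannot be decided in time $2^{o(\nu)}$.

\begin{thm}
Let $d\geq2$. There exists a constant $c$ such that, under the exponential time hypothesis, there is no $N/(\log N)^c$-approximation for simple admissible digraphs of degree $d$ with $N$ vertices.
\end{thm}
\begin{proof}
A 3-CNF formula with $\nu$ variables has $O(\nu^3)$ different clauses. By Proposition~\ref{prop:normal}, we can translate it in polynomial time into a normal instance whose size $m$ is polynomial in $\nu$. Let $k=\lceil\sqrt\nu\rceil$. Since $2^k\leq g\leq q_k^k$,
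\[
\sqrt\nu\leq\log N=O(\sqrt\nu\log\nu).
\]
There is a constant $A$ such that $32\,d^2q_kK^3\leq\nu^A\leq(\log N)^{2A}$ for all $\nu\geq2$. Hence, (\ref{equation:gap}) holds for $\rho(N)=N/(\log N)^c$ with $c=2A+2$. By Proposition~\ref{prop:decide}, a $\rho$-approximation would decide satisfiability in time $N^{O(1)}=2^{o(\nu)}$.
\end{proof}

\section{Conclusion}

We have shown that, although a colouring with a reset word can be found in quadratic time, it is NP-hard to find one whose reset threshold is within $n^{1-\epsilon}$ of the best. The proof uses three classical tools: the hardness of the disjoint paths problem, the periodicity of overlapping words, and the Chinese remainder theorem. Section~\ref{section:paths} and Propositions~\ref{prop:crt} and~\ref{prop:period} are known or are routine variations on known results. To the best of our knowledge, the digraph of blocks, the bounds on its reset thresholds, and the results of Section~\ref{section:reduction} and Appendix~\ref{section:exponent} are new.

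The upper end of the gap in Theorem~\ref{thm:main} leaves little room for improvement, since a digraph with $n$ vertices and an optimum above $(n-1)^2$ would refute the \v{C}ern\'y conjecture (see \cite{V08}). However, we have not given an algorithm that matches our bound on the ratio. For a given automaton, a ratio of $O(n)$ is obtained by merging pairs of states one after the other (see \cite{GS15}). Whether a linear ratio can also be achieved for optimal colourings is a question that we leave for future work.

Another question concerns Eulerian digraphs. Our lower bound relies on long paths that can only be entered at their beginning. Such paths do not exist if every vertex has in-degree $d$, so that this case seems to need a different construction.

\appendix

\section{Exponents and reset thresholds}
\label{section:exponent}

A standard way to bound the reset thresholds of all colourings from below is by means of the exponent.

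\begin{defi}
The \emph{exponent} of an admissible digraph is the least $t\geq1$ such that there is a walk of length exactly $t$ from every vertex to every vertex.
\end{defi}

Ananichev, Gusev and Volkov \cite[Proposition~2]{AGV13} showed that if a digraph with $N$ vertices has exponent $\gamma$, then all its colourings have reset threshold at least $\gamma-N+1$. Hence, a quadratic exponent forces a quadratic optimum. Our construction shows that the optimum can be almost quadratic even if the exponent is linear. This needs no assumption from complexity theory.

\begin{thm}
Let $d\geq2$. For infinitely many $N$, there is a simple admissible digraph of degree $d$ with $N$ vertices whose exponent is at most $3N$ and all of whose colourings have reset threshold $\Omega(N^2/\log^4N)$.
\end{thm}
\begin{proof}
We take the instance of Example~\ref{example:running} and let $k$ grow. Then $K=6k+1$. Since $\log N\geq\log g\geq\log k!=\Omega(k\log k)$, both $K$ and $q_k$ are $O(\log N)$. The instance is negative, so Proposition~\ref{prop:line}(4) gives $\opt(G')\geq B=\Omega(N^2/\log^4N)$.

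To bound the exponent, let $x$ and $x'$ be vertices of $G$. In $H$ there is a path from $z_i$ to $z_{i+1}$ with seven arcs. Hence, $G$ has a walk of length $14g(k-1)\leq2n$ from $(z_1,g)$ to $(z_k,g)$ through all vertices $(z_i,g)$. By adding shortest paths at both ends, we obtain such a walk from $x$ to $x'$ of some length $L\leq4n$.

Let $t\geq5n$. There is a cycle of length $g/q_i$ through $(z_i,g)$. We apply Proposition~\ref{prop:crt} to $t-L$ and insert $c_i$ copies of this cycle, for each $i$. The new walk has a length that is congruent to $t$ modulo $g$ and at most $4n+kg\leq t$. Inserting the cycle through $(z_1,g)$ twice more adds $g$ to the length. Repeating this gives a walk from $x$ to $x'$ of length exactly $t$.

Finally, let $e$ and $e'$ be edges of $G$. A walk of length $t$ from the end of $e$ to the start of $e'$ yields a walk of length $t+1$ from $e$ to $e'$ in $G'$. So the exponent of $G'$ is at most $5n+1\leq3N$.
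\end{proof}

\end{document}
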